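\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}
\usepackage[margin=1in]{geometry}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\DG}{{\Delta\mathbf{G}}}
\newcommand{\DS}{{\Delta\Sigma}}
\newcommand{\DB}{{\Delta\mathrm{B}}}
\newcommand{\TG}{\mathrm{T}\mathbf{G}}
\newcommand{\TS}{\mathrm{T}\Sigma}
\newcommand{\TB}{\mathrm{TB}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
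\newcommand{\cG}{\mathscr{G}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Free}{\mathrm{Free}}
\newcommand{\Env}{\mathrm{Env}}
\newcommand{\Assoc}{\mathrm{Assoc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\ob}[1]{\langle #1\rangle}
\DeclareMathOperator*{\colim}{colim}

\title[Symmetric and braid homologies as free algebras]{Topological symmetric and braid homologies as free algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Topological symmetric homology, topological braid homology, crossed simplicial group, free algebra}
\subjclass[2020]{Primary: 55P43, 16E40. Secondary: 18N60}

\begin{document}

\begin{abstract}
Angelini-Knoll, Chan, Gerhardt, Merling and P\'eroux proved that the topological symmetric and braid homologies of an $\E_1$-ring spectrum are the free $\E_\infty$-ring and the free $\E_2$-ring that it generates. We give one short argument for both theorems. It reduces them to the fact that a group acting on itself has contractible homotopy orbits. We also give a brief independent proof that the augmented braided category is the $\E_2$-monoidal envelope of the associative operad.
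\end{abstract}

\maketitle

\section{Introduction}

By a theorem of McClure--Schw\"anzl--Vogt \cite{MSV}, the cyclic bar construction freely adjoins a circle action to a commutative ring spectrum. The cyclic category is one of the crossed simplicial groups of Fiedorowicz--Loday \cite{FL}. Two others are the symmetric category $\DS$ and the braided category $\DB$, whose bar constructions were introduced in \cite{Fie} and extended to ring spectra in \cite{AKMP}. Their colimits are \emph{topological symmetric homology} $\TS$ and \emph{topological braid homology} $\TB$. These also have universal properties, which were found by Angelini-Knoll, Chan, Gerhardt, Merling and P\'eroux \cite[Theorems A and C]{ACGMP}. Our purpose is to give a simpler proof of their result.

\begin{introtheorem}[Theorem \ref{main}]\label{A}
Let $R$ be an $\E_1$-ring spectrum. Juxtaposition of tensor factors makes $\TS(R)$ an $\E_\infty$-ring and $\TB(R)$ an $\E_2$-ring. With these structures, $\TS(R)$ is the free $\E_\infty$-ring on $R$ and $\TB(R)$ is the free $\E_2$-ring on $R$.
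\end{introtheorem}

The proof in \cite{ACGMP} has two steps. The first is a general theorem, going back to Lurie \cite[\S3.1.3]{HA}, which computes a relative free algebra as a colimit over a monoidal envelope. Blans--Linskens \cite{BL} give a short proof of it, using monoidal slice categories and the universal property of the colimit of a lax monoidal functor. The second step identifies the envelope, and is the substantial one in the braided case. An alternative, sketched in \cite[Remarks 3.2.4 and 4.4.4]{ACGMP}, is to compare the two functors on tensor algebras and then resolve $R$. This method comes from \cite{Fie,Aul}. Berest--Ramadoss \cite{BR} carry it out for algebraic symmetric homology, where the comparison is an explicit map of bimodules into the Barratt--Eccles operad.

We use neither of the two steps, and no resolution. Let $(\DG,k)$ be $(\DS,\infty)$ or $(\DB,2)$, and let $L$ denote the free $\E_k$-algebra on an $\E_1$-algebra. The bar construction of $R$ extends to a monoidal functor on presheaves over the augmented category $\DG_+$. This functor sends a representable presheaf $y_1$ to $R$, and it sends the terminal presheaf to the homology of $R$. So it suffices to show that $Ly_1$ is terminal. Being terminal is a property of the values of a presheaf, so there is no comparison map to construct, and we may forget all noninvertible morphisms of $\DG_+$. Once we do, $y_1$ becomes a tensor algebra, and the $m$-th value of $Ly_1$ is seen to be
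\[
(\Sigma_m)_{h\Sigma_m}\simeq * \qquad\text{or}\qquad (B_m)_{hB_m}\simeq *.
\]
Apart from formal properties of adjoints, the inputs are the Day convolution product on presheaves and the classical formula for the free algebra on an \emph{object}. In the symmetric case, where the earlier proofs are already short, the gain is that this computation replaces the general theorem. In the braided case the same computation also replaces the identification of the envelope.

The framework is borrowed from the theory of modules over operads. A presheaf on $\DS_+$ is a right module over the associative operad. The idea of representing functors of algebras by right modules, whose tensor product is computed on underlying symmetric sequences, is developed by Fresse \cite[Chapters 5--9]{Fre}; see also \cite{Hor}. The decomposition \eqref{decomp} below is the one behind the calculation for tensor algebras in \cite{Fie,Aul}.

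Although Theorem \ref{A} no longer depends on it, we finish with a short proof of the envelope theorem \cite[Theorem B]{ACGMP}.

\begin{introtheorem}[Theorem \ref{envelope}]\label{B}
As an $\E_2$-monoidal $\infty$-category, $\DB_+$ is freely generated by an $\E_1$-algebra. That is, $\DB_+\simeq\Env_{\E_2}(\Assoc)$.
\end{introtheorem}

The analogue for ordinary braided monoidal categories is in \cite{Gra}; we do not use it. Our argument works one degree of the nerve at a time, and is suggested by the description of universal monoidal categories through bar constructions due to Batanin \cite{Bat} and Weber \cite{Web}.

\subsection{Conventions}
Throughout, $(\DG,G_n,k)$ is either $(\DS,\Sigma_n,\infty)$ or $(\DB,B_n,2)$, where $B_n$ is the braid group on $n$ strands. Braided monoidal categories are regarded as $\E_2$-monoidal $\infty$-categories \cite[5.1.2.4]{HA}. Monoidal functors are strong unless they are called lax. An $\E_k$-monoidal $\infty$-category is \emph{presentably} $\E_k$-monoidal if it is presentable and its tensor product preserves colimits in each variable.

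\section{Symmetric and braid homologies}

In this section we review the two homology theories and their ring structures.

\subsection{The symmetric and braided categories}
Let $\Delta_+$ be the category of the ordered sets $\ob n=\{1<\dots<n\}$, for $n\geq0$, and order-preserving maps. Let $\cG$ be the groupoid with the same objects whose morphisms are the permutations, respectively the braids, so that $\ob n$ has automorphism group $G_n$.

\begin{definition}[\cite{FL}]\label{DG}
The category $\DG_+$ has objects $\ob n$, for $n\geq 0$, and contains $\Delta_+$ and $\cG$. Each morphism $\ob m\to\ob n$ has a \emph{unique factorization} $\phi\circ g$ with $\phi\colon\ob m\to\ob n$ in $\Delta_+$ and $g\in G_m$. A composite $g\circ\phi$ is put in this form by replacing the $i$-th strand of $g$ with $|\phi^{-1}(i)|$ parallel strands. The full subcategory on the objects with $n\geq1$ is $\DG$.
\end{definition}

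Juxtaposition $\sqcup$ and the block crossings make $\DB_+$ braided monoidal and $\DS_+$ symmetric monoidal. The inclusion $u\colon\cG\to\DG_+$ and the projection $\DB_+\to\DS_+$ preserve this structure. The unit $\ob0$ is an initial object. The object $\ob1$ is a monoid, whose $m$-fold multiplication is the unique map $\mu_m\colon\ob m\to\ob1$ in $\Delta_+$.

\subsection{Topological symmetric and braid homologies}
The symmetric bar construction of an $\E_1$-ring $R$ is a symmetric monoidal functor $\DS_+\to\Sp$, $\ob n\mapsto R^{\otimes n}$. The braided bar construction is its composite with $\DB_+\to\DS_+$. We write $F_R\colon\DG_+\to\Sp$ for either one. All we use is that $F_R$ is $\E_k$-monoidal and carries the monoid $\ob1$ to $R$, naturally in $R$.

\begin{definition}[\cite{AKMP}]
Put $\TG(R)=\colim_{\DG}F_R$. This is $\TS(R)$ for $\DG=\DS$ and $\TB(R)$ for $\DG=\DB$.
\end{definition}

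We describe the ring structure using Day convolution \cite[\S4.8.1, especially 4.8.1.10]{HA}. If $\cI$ is a small $\E_k$-monoidal $\infty$-category, then the $\infty$-category $\cP(\cI)$ of presheaves of spaces is presentably $\E_k$-monoidal, and the Yoneda embedding $y$ is $\E_k$-monoidal. For presentably $\E_k$-monoidal $\cC$, restriction along $y$ is an equivalence from colimit-preserving $\E_k$-monoidal functors $\cP(\cI)\to\cC$ to $\E_k$-monoidal functors $\cI\to\cC$. We write $F\mapsto\widehat F$ for its inverse.

Let $y_n\in\cP(\DG_+)$ be the presheaf represented by $\ob n$. Then $y_1$ is an $\E_1$-algebra and $\widehat F_R(y_1)\simeq R$. Limits of algebras are computed on underlying objects \cite[\S3.2.2]{HA}, so the terminal presheaf $*$ has a unique $\E_k$-algebra structure and receives a unique $\E_1$-map from $y_1$. The next lemma is standard; compare \cite{Aul}.

\begin{lemma}\label{terminal}
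The presheaf $\colim_{\ob n\in\DG}y_n$ is terminal.
\end{lemma}

\begin{proof}
Its value at $\ob m$ is the classifying space of the comma category $\ob m\downarrow\DG$. For $m\geq1$ this category has an initial object. For $m=0$ it is $\DG$, which is contracted by the natural maps
$\ob n\sqcup\ob0\to\ob n\sqcup\ob1\leftarrow\ob0\sqcup\ob1$.
\end{proof}

\begin{construction}\label{structure}
By Lemma \ref{terminal}, $\TG(R)\simeq\widehat F_R(*)$. This is an $\E_k$-ring, since $\widehat F_R$ is $\E_k$-monoidal. Applying $\widehat F_R$ to $y_1\to *$ gives a map of $\E_1$-rings
\[
\eta_R\colon R\longrightarrow\TG(R).
\]
Both the ring structure and $\eta_R$ are natural in $R$.
\end{construction}

\begin{remark}
This is the ring structure of \cite{ACGMP}. There $\colim_{\DG_+}F_R$ is made into the initial $\E_k$-ring $A$ with a monoidal transformation $F_R\to\const_A$. Applying $\widehat F_R$ to the unique monoidal transformation $y\to\const_*$ gives a monoidal transformation $F_R\to\const_{\widehat F_R(*)}$. It is a colimit cocone because $\colim y\simeq *$. The induced $\E_k$-map $A\to\widehat F_R(*)$ is therefore an equivalence.
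\end{remark}

\section{Free algebras}

In this section we prove Theorem \ref{A}. After recalling some generalities, we compute the free $\E_k$-algebra on $y_1$ and apply $\widehat F_R$.

\subsection{Free algebras and monoidal functors}\label{generalities}
Let $\cC$ be presentably $\E_k$-monoidal. The forgetful functor $\Alg_{\E_k}(\cC)\to\Alg_{\E_1}(\cC)$ preserves limits and sifted colimits, and its source and target are presentable \cite[\S\S3.2.2--3.2.3]{HA}. By the adjoint functor theorem it has a left adjoint $L$. We assume no formula for $L$.

The free algebras on an object $X\in\cC$ are given by the classical formulas
\begin{equation}\label{free}
\Free_{\E_1}(X)\simeq\coprod_{m\geq0}X^{\otimes m},
\qquad
\Free_{\E_k}(X)\simeq\coprod_{m\geq0}(X^{\otimes m})_{hG_m};
\end{equation}
see \cite{May} for spaces and \cite[3.1.3.13]{HA} in this generality. In the first formula, the $m$-th summand is included by $m$-fold multiplication. In the second, it is a colimit over $\E_k(m)_{h\Sigma_m}\simeq BG_m$ (see \cite{FN} for $k=2$), and the $i$-th standard generator of $G_m$ acts by the braiding of the factors $i$ and $i+1$. Since left adjoints compose, $L\,\Free_{\E_1}(X)\simeq\Free_{\E_k}(X)$.

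Recall also that the right adjoint of an $\E_k$-monoidal functor is lax $\E_k$-monoidal, and that the adjunction lifts compatibly to $\E_k$-algebras and to $\E_1$-algebras \cite[7.3.2.7, 7.3.2.13]{HA}.

\begin{lemma}\label{basechange}
Let $H\colon\cC\to\cD$ be a colimit-preserving $\E_k$-monoidal functor between presentably $\E_k$-monoidal $\infty$-categories. For $A\in\Alg_{\E_1}(\cC)$, the image under $H$ of the unit $A\to LA$ exhibits $HLA$ as the free $\E_k$-algebra on $HA$.
\end{lemma}

\begin{proof}
Let $K$ be the right adjoint of $H$. For $Z\in\Alg_{\E_k}(\cD)$, restriction along $HA\to HLA$ is the composite
\[
\Map_{\E_k}(HLA,Z)\simeq\Map_{\E_k}(LA,KZ)\simeq\Map_{\E_1}(A,KZ)\simeq\Map_{\E_1}(HA,Z).\qedhere
\]
\end{proof}

\subsection{Topological symmetric and braid homologies as free algebras}
Let $u^*\colon\cP(\DG_+)\to\cP(\cG)$ be restriction, which preserves colimits. Let $x_m\in\cP(\cG)$ be represented by $\ob m$. Its value is $G_m$ at $\ob m$ and is empty elsewhere, and $x_m\simeq x_1^{\otimes m}$. The unique factorization in Definition \ref{DG} says exactly that the map
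\begin{equation}\label{decomp}
\coprod_{m\geq 0}\ \coprod_{\phi\in\Delta_+(\ob m,\ob n)}x_m\longrightarrow u^*y_n,
\qquad (\phi,g)\longmapsto\phi\circ g,
\end{equation}
is an equivalence.

\begin{lemma}\label{restriction}
The functor $u^*$ is $\E_k$-monoidal, and $u^*y_1\simeq\Free_{\E_1}(x_1)$ as $\E_1$-algebras.
\end{lemma}

\begin{proof}
The functor $u^*$ is right adjoint to the $\E_k$-monoidal functor $\widehat{y\circ u}$, so it is lax $\E_k$-monoidal. Its structure map
\[
\lambda\colon u^*V\otimes u^*W\longrightarrow u^*(V\otimes W)
\]
is adjoint to the tensor product of the two counits. Hence it takes a pair of elements $v\colon y_a\to V$ and $w\colon y_b\to W$ to the element $v\otimes w\colon y_{a+b}\to V\otimes W$.

Both sides of $\lambda$ preserve colimits in $V$ and in $W$, so to show that it is an equivalence we may take $V=y_n$ and $W=y_{n'}$. In terms of \eqref{decomp}, $\lambda$ then identifies the summand $x_a\otimes x_b$ indexed by $(\phi,\phi')$ with the summand $x_{a+b}$ indexed by $\phi\sqcup\phi'$. Every order-preserving map to $\ob{n+n'}$ is uniquely of the form $\phi\sqcup\phi'$, so $\lambda$ is an equivalence. The unit map $x_0\to u^*y_0$ is \eqref{decomp} for $n=0$. Thus $u^*$ is $\E_k$-monoidal.

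The $m$-fold product of the element $\id_{\ob1}$ of $u^*y_1$ is $\mu_m$. So the $\E_1$-map $\Free_{\E_1}(x_1)\simeq\coprod_m x_m\to u^*y_1$ determined by this element is the equivalence \eqref{decomp} for $n=1$.
\end{proof}

\begin{theorem}\label{main}
For every $\E_1$-ring spectrum $R$, the map $\eta_R$ exhibits $\TG(R)$ as the free $\E_k$-ring on $R$. Thus
\[
\TS\colon\Alg_{\E_1}(\Sp)\to\Alg_{\E_\infty}(\Sp)
\qquad\text{and}\qquad
\TB\colon\Alg_{\E_1}(\Sp)\to\Alg_{\E_2}(\Sp)
\]
are left adjoint to the forgetful functors.
\end{theorem}

\begin{proof}
By Lemmas \ref{basechange} and \ref{restriction} and formula \eqref{free},
\[
u^*Ly_1\simeq L\,u^*y_1\simeq L\,\Free_{\E_1}(x_1)\simeq\Free_{\E_k}(x_1)\simeq\coprod_{m\geq0}(x_m)_{hG_m}.
\]
The braiding of the factors $i$ and $i+1$ of $\ob m=\ob1\sqcup\dots\sqcup\ob1$ is the $i$-th standard generator of $G_m$. So $G_m$ acts on $x_m(\ob m)=G_m$ by translation, and
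\[
(Ly_1)(\ob m)\simeq(G_m)_{hG_m}\simeq *\qquad\text{for all }m\geq0.
\]
Thus $Ly_1$ is the terminal $\E_k$-algebra, and the unit $y_1\to Ly_1$ is the unique map $y_1\to *$. Its image under $\widehat F_R$ is $\eta_R$, so Lemma \ref{basechange} finishes the proof.
\end{proof}

\begin{remark}
The proof applies unchanged with $\Sp$ replaced by any presentably symmetric monoidal $\infty$-category, such as spaces or modules over an $\E_\infty$-ring.
\end{remark}

\section{The braided envelope}

In this section, which is not used above, we prove Theorem \ref{B} together with its symmetric counterpart from \cite{AKMP}.

\subsection{Chains of morphisms}
For an $\infty$-category $\cI$, let $N_q\cI$ be the maximal subgroupoid of $\Fun([q],\cI)$. The resulting functor $N$ from $\infty$-categories to simplicial spaces preserves products and is fully faithful \cite{JT}.

\begin{proposition}\label{chains}
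For each $q\geq0$, the inclusion $N_q\Delta_+\to N_q\DG_+$ exhibits its target as the free $\E_k$-space on the $\E_1$-space $N_q\Delta_+$.
\end{proposition}

\begin{proof}
The space $N_q\Delta_+$ is the set of chains $\ob{n_0}\to\dots\to\ob{n_q}$ in $\Delta_+$. Let $S$ be the subset where $n_q=1$. Taking the preimages of the elements of the last term writes any chain uniquely as a juxtaposition of chains in $S$, so $N_q\Delta_+=\Free_{\E_1}(S)$. We must therefore show that the top map is an equivalence in the square of $\E_k$-spaces
\[
\begin{tikzcd}
\Free_{\E_k}(S)\ar[r]\ar[d]&N_q\DG_+\ar[d,"\text{last term}"]\\
\Free_{\E_k}(*)\ar[r]&\cG.
\end{tikzcd}
\]
Here the bottom map sends the generator to $\ob1$, and the square commutes because it does so on $S$. By \eqref{free}, the bottom map is a map $\coprod BG_n\to\coprod BG_n$. It preserves the standard generators of each $G_n$, so it is an equivalence. It remains to compare the vertical fibers.

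Over $\ob n$, the left fiber is $S^n$. The right fiber is the groupoid of chains $(f_1,\dots,f_q)$ in $\DG_+$ ending at $\ob n$, with the isomorphisms that are the identity on $\ob n$. The map between them is juxtaposition, which identifies $S^n$ with the set of chains $(\phi_1,\dots,\phi_q)$ in $\Delta_+$ ending at $\ob n$. An isomorphism from $(f_i)$ to such a chain $(\phi_i)$ is a family of elements $g_i\in G_{n_i}$ with
\[
g_q=\id,\qquad g_i\circ f_i=\phi_i\circ g_{i-1}\quad(1\leq i\leq q).
\]
Given $(f_i)$, unique factorization and descending induction on $i$ show that these equations have exactly one solution for the $\phi_i$ and the $g_i$. So the map of fibers is an equivalence.
\end{proof}

\subsection{The universal property}
The envelope $\Env_{\E_j}(\Assoc)$ is characterized by the property that $\E_j$-monoidal functors out of it are $\E_1$-algebras in the target \cite[2.2.4.9]{HA}. For $j=1$ it is, by its construction, the category of finite linearly ordered sets. This is the familiar equivalence $\Fun^\otimes_{\E_1}(\Delta_+,\cD)\simeq\Alg_{\E_1}(\cD)$.

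\begin{theorem}\label{envelope}
For every $\E_k$-monoidal $\infty$-category $\cD$, evaluation at the monoid $\ob1$ is an equivalence
\[
\Fun^\otimes_{\E_k}(\DG_+,\cD)\longrightarrow\Alg_{\E_1}(\cD).
\]
Hence there is an $\E_k$-monoidal equivalence $\DG_+\simeq\Env_{\E_k}(\Assoc)$.
\end{theorem}

\begin{proof}
Enlarging the universe, we may assume that $\cD$ is small. We must show that the restriction functor
\[
\rho\colon\Fun^\otimes_{\E_k}(\DG_+,\cD)\longrightarrow\Fun^\otimes_{\E_1}(\Delta_+,\cD)
\]
is an equivalence. An algebra in simplicial spaces is a simplicial object in algebras, so $L$ is computed there degreewise. Proposition \ref{chains} therefore gives
\[
\Map_{\E_k}(N\DG_+,N\cD)\simeq\Map_{\E_1}(N\Delta_+,N\cD).
\]
Since $N$ is fully faithful and preserves products, it is fully faithful on $\E_k$-algebras and on $\E_1$-algebras. So $\rho$ is an equivalence on spaces of objects. Replacing $\cD$ by $\Fun([1],\cD)$, with the pointwise tensor product, shows that it is also an equivalence on spaces of arrows. Hence $\rho$ is an equivalence.
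\end{proof}

\end{document}
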